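\documentclass[a4paper,11pt,fleqn]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\s}{\mathfrak s}
\newcommand{\F}{\mathbb F}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\noindent{\LARGE\bf Group classification of higher-order linear\\[1mm] partial differential equations in the plane\par}

\vspace{5mm}\noindent\hspace*{10mm}\parbox{140mm}{\small
We solve the group classification problem for the class of all scalar linear partial differential equations of arbitrary order $r>2$ in two independent variables, over both the real and the complex field. This removes the restriction to evolution equations from the classification by Bihlo and Popovych. Apart from two explicit families, the essential Lie invariance algebra has dimension at most seven. We also find the sharp bound on this dimension for linear evolution equations in any number $n$ of space variables whose symbol has nonzero Hessian, and we show that no bound polynomial in $n$ holds without this condition.}
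\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Linear equations were among the first objects of group classification. In 1881, Lie~\cite{lie} listed the second-order linear partial differential equations in two independent variables that have more point symmetries than linearity forces; see also~\cite{ovs}. For linear ordinary differential equations, the problem is settled in every order~\cite{bps,olv}.

For partial differential equations of order $r>2$, special subclasses have been treated. Bihlo and Popovych~\cite{bp} classified the evolution equations $u_t=\sum_{k=0}^rA^k(t,x)\p_x^ku+B(t,x)$, enhancing earlier results for orders three~\cite{glz} and four~\cite{hqz}. They proved that the essential Lie invariance algebra of such an equation is at most four-dimensional, with equality only for equations equivalent to $u_t=\p_x^ru$. Mironov and Mironova~\cite{mm1,mm2} found classes with four-dimensional algebras among third- and fourth-order equations with a dominating derivative. Lychagin and Yumaguzhin~\cite{ly1,ly2} studied the equivalence problem for linear operators under regularity assumptions. We know of no classification that covers all equations of a given order $r>2$.

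In this paper we give such a classification for the whole class
\begin{equation}\label{eq:class}
Lu=B(t,x),\qquad L=\sum_{i+j\leqslant r}A^{ij}(t,x)\p_t^i\p_x^j,\qquad \mathop{\rm ord}L=r>2,
\end{equation}
with no assumption on the type of the equation or on the multiplicities of its characteristics. The underlying field $\F$ is $\mathbb R$ or $\mathbb C$, and all functions are analytic. We work locally and shrink domains freely, so the assertions hold near every point of an open dense set.

The result is Theorem~\ref{thm:main}, supplemented by Proposition~\ref{pro:deg}. It implies that the essential algebra is infinite-dimensional only for ordinary differential equations with a parameter and for equations equivalent to $M(t,\p_t)u_x=0$. Otherwise its dimension is at most seven. Some operators in the list are familiar. They include polynomials in the heat operator and powers of it~\cite{ddm,fs}, as well as products of Maass operators~\cite{maa}. The new assertion is that the list is complete. Lie algebras of first-order operators in two complex variables were classified in~\cite{gko}, but we do not use that classification.

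We then extend the dimension bound of~\cite{bp} to evolution equations in $n\geqslant2$ space variables. If the principal symbol has nonzero Hessian, then the sharp bound is $\frac12n(n+1)+3$ for even $r$ and $\frac12n(n-1)+5$ for odd $r$ (Theorem~\ref{thm:multi}). It is natural to expect the same whenever the symbol depends essentially on all $n$ variables. This is true for $n\leqslant4$ but false in general (Proposition~\ref{pro:counter}).

Section~\ref{sec:alg} collects the tools, and Section~\ref{sec:groupoid} describes the equivalence groupoid. The determining equations are analyzed in Section~\ref{sec:det}. Section~\ref{sec:class} contains the classification, and Section~\ref{sec:multi} deals with several space variables. Section~\ref{sec:concl} states what remains open.

\section{Algebraic method of group classification}\label{sec:alg}

Let $L$ be a linear differential operator in variables $z=(z_1,\dots,z_N)$. We call $\tilde L$ \emph{equivalent} to $L$ if $\tilde L=VLU^{-1}$ up to a change of~$z$, where $U$ and $V$ are nonvanishing functions. A \emph{symmetry} of $L$ is an operator $Q=X+f$, with $X$ a vector field and $f$ a function, such that
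\begin{equation}\label{eq:sym}
[L,Q]=\lambda L\quad\text{for some function }\lambda.
\end{equation}
The symmetries form a Lie algebra $\g=\g_L$ that contains~$1$, and their vector parts form a Lie algebra $\h=\h_L$. An equivalence acts on symmetries by $Q\mapsto UQU^{-1}$. Whenever $\dim\g$ is bounded over subdomains, we pass to a subdomain on which it is maximal. Further shrinking then does not change~$\g$.

We call $\g$ and $\h$ \emph{transitive} if $\h$ spans the tangent space at a generic point. For $X\in\h$ vanishing at~$z_0$, let $J$ denote its linearization there. If $\h$ is intransitive and $z_0$ is generic, then $J$ is singular, because $\h$ has a first integral that is regular at~$z_0$. We use four standard facts.

\medskip\noindent{\bf(F1)} \emph{Let $\g$ and $\g'$ be finite-dimensional transitive algebras of first-order operators containing~$1$. Suppose that an isomorphism $\g\to\g'$ fixes $1$ and maps the subalgebra of operators vanishing at~$z_0$ onto the subalgebra of operators vanishing at~$z_0'$. Then it is induced by a change of variables and a conjugation by a function.}

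This is Lie's theorem that a transitive algebra of vector fields is locally determined by its isotropy subalgebra~\cite{olv}, applied to the fields $X-fu\p_u$ at $u=1$. A transformation that preserves $u\p_u$ has the form $\tilde z=Z(z)$, $\tilde u=U(z)u$.

\medskip\noindent{\bf(F2)} Let $\kk_a(t)$ consist of the operators $\tau\p_t-\frac12(a-1)\tau_t$, where $\tau(t)$ is arbitrary if $a=1$ and is a polynomial of degree at most two if $a\geqslant2$. \emph{An ordinary differential operator $M$ of order $a$ is equivalent to its Laguerre--Forsyth form $\p_t^a+\sum_{i\leqslant a-3}M_i(t)\p_t^i$, analytically in any parameters. If all $M_i$ vanish, then the algebra of this form is $\langle1\rangle+\kk_a(t)$. Otherwise either $\g_M=\langle1\rangle$, or $M$ is equivalent to a constant-coefficient operator whose algebra is $\langle1,\p_t\rangle$}~\cite{bps,olv}.

\medskip\noindent{\bf(F3)} \emph{Near a generic point, a nonzero finite-dimensional algebra of vector fields on the line reduces to $\langle\p_t\rangle$, $\langle\p_t,t\p_t\rangle$ or $\langle\p_t,t\p_t,t^2\p_t\rangle\simeq\mathfrak{sl}_2$}~\cite{olv}.

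\medskip\noindent{\bf(F4)} \emph{Let $Y_1,\dots,Y_N$ be first-order operators with pointwise independent vector parts that commute with a subalgebra $\mathfrak a\subset\g_L$. Expand $L=\sum A_IY^I$ in ordered monomials and divide it by one nonzero coefficient. Then all $A_I$ are annihilated by the vector parts of~$\mathfrak a$. In particular, they are constant if $\mathfrak a$ is transitive.}

Indeed, $[L,X+f]=-\sum(XA_I)Y^I$ for $X+f\in\mathfrak a$, and the coefficient $1$ forces $\lambda=0$.

\section{Equivalence groupoid}\label{sec:groupoid}

The following theorem holds for any number of independent variables. Its infinitesimal version is due to Bluman~\cite{blu}.

\begin{theorem}\label{thm:groupoid}
A point transformation maps a linear equation $Lu=B$ of order $r>2$ to a linear equation $\tilde L\tilde u=\tilde B$ of the same order if and only if
\[
\tilde z=Z(z),\qquad \tilde u=U(z)u+U^0(z),\qquad \tilde LU=VL,\qquad \tilde B=VB+\tilde LU^0
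\]
for a nonvanishing function $V$. In particular, the class~\eqref{eq:class} is normalized.
\end{theorem}

\begin{proof}
Sufficiency is clear. Let $\varphi\colon\tilde z=Z(z,u)$, $\tilde u=\Phi(z,u)$ connect the equations, and fix a point at which both principal symbols are nonzero. By the Cauchy--Kovalevskaya theorem, this point lies on the graph of a solution whose image is again a graph. Subtract these two solutions, translate, and make linear changes of $\tilde z$ and $\tilde u$. Then both equations are homogeneous, $\varphi(0)=0$, and $d\varphi(0)$ is the map $(z,u)\mapsto(z+bu,u)$. We have to show that $b=0$.

As $\varepsilon\to0$, the maps $\varepsilon^{-1}\varphi(\varepsilon z,\varepsilon u)$ converge to $d\varphi(0)$ with all derivatives. The rescaled equations converge to $\sigma(\p)u=0$ and $\tilde\sigma(\p)\tilde u=0$, where $\sigma$ and $\tilde\sigma$ are the principal symbols at the origin. Hence $d\varphi(0)$ connects these two equations.

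For a linear form $\ell(z)$, put $v=\ell^2+\ell^{r-1}$. For small $s$, the image of the solution $u=sv$ is $\tilde u=sv-\frac12s^2(b\cdot\p)(v^2)+O(s^3)$. Therefore $\tilde\sigma(\p)(b\cdot\p)(v^2)=0$ at the origin. The part of $v^2$ of degree $r+1$ is a positive multiple of $\ell^{r+1}$, so $\tilde\sigma(\ell)\ell(b)=0$ for all~$\ell$. Thus $b=0$, that is, $Z_u=0$.

We may now assume that $Z=z$. Comparing the derivatives of order $r$ gives the identity $\tilde L\Phi(z,u)-\tilde B=V(z,u)(Lu-B)$. Its right-hand side is affine in the derivatives of~$u$. On the left, the products of a first and an $(r-1)$th derivative add up to $\Phi_{uu}\sum_iu_{z_i}\tilde\sigma_{p_i}(z,\p)u$. Hence $\Phi_{uu}=0$, and the remaining relations follow.
\end{proof}

We can set $B=0$ by subtracting a solution. Applying Theorem~\ref{thm:groupoid} to flows and using the infinitesimal invariance criterion, we obtain the following.

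\begin{corollary}
The maximal Lie invariance algebra of $Lu=0$ is the semidirect sum of the ideal $\{h\p_u\mid Lh=0\}$ and the essential Lie invariance algebra $\{X-fu\p_u\mid X+f\in\g_L\}\simeq\g_L$. Two equations are point equivalent if and only if their operators are equivalent.
\end{corollary}

\section{Determining equations for Lie symmetries}\label{sec:det}

In Sections~\ref{sec:det} and~\ref{sec:class}, $L$ is of the form~\eqref{eq:class} and $Q=\tau\p_t+\xi\p_x+f$. The symbols of $\p_t$ and $\p_x$ are denoted by $q$ and~$p$. The flows of $\h$ preserve each complex characteristic direction of~$L$.

A symmetry $f$ of order zero commutes with~$L$. If $f$ is nonconstant and we take it as~$t$, then $L$ does not involve~$\p_t$. We call such operators \emph{degenerate}. For all other operators, $\dim\g=\dim\h+1$.

\begin{proposition}\label{pro:deg}
A degenerate operator is equivalent to $L=\p_x^r+\sum_{j<r}A^j\p_x^j$ from one of the following cases, where $\g_L$ is generated, as a module over the functions of~$t$, by $1$ and the listed operators:
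\[
\begin{array}{c|c|c|c|c}
A^j(t,x)&A^j(x)&A^j(t)&A^j={\rm const}&A^j=0\\ \hline
\text{none}&\p_t&\p_x&\p_t,\ \p_x&\p_t,\ \kk_r(x)
\end{array}
\]
\end{proposition}

\begin{proof}
Every symmetry has $\tau=\tau(t)$, and $\g$ is a module over the functions of~$t$. If some $\tau$ is nonzero, we divide by it and straighten the symmetry to $\p_t$, keeping~$t$. Then $L=N(x,\p_x)$, the module $\g$ is generated by $\p_t$ and $\g_N$, and (F2) gives the second, fourth and fifth cases.

Let all $\tau$ vanish. If $\h$ contained two fields independent over the functions of~$t$, then by (F2) the operator $L$ would be equivalent to $\p_x^r$, which admits~$\p_t$. So $\h$ has rank zero or one. In the latter case we straighten a generator to~$\p_x$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $L$ be nondegenerate with a single characteristic direction. Then there are a number $w>1$ and coordinates in which every field in $\h$ has the form
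\begin{equation}\label{eq:X}
X=\tau(t)\p_t+\big(w^{-1}\tau_tx+\chi(t)\big)\p_x.
\end{equation}
Moreover, $\dim\h\leqslant5$, and the ideal $\h_0$ of fields with $\tau=0$ has dimension at most two.
\end{lemma}

\begin{proof}
We may assume that $L=\p_x^r+\sum_{i+j<r}A^{ij}\p_t^i\p_x^j$. The terms of order $r$ in~\eqref{eq:sym} give $\tau_x=0$ and $\lambda=r\xi_x$. Put
\[
w=\min\{(r-j)/i\mid i\geqslant1,\ A^{ij}\ne0\}>1,
\]
and assign the weight $wi+j$ to $\p_t^i\p_x^j$. The maximal weight in $L$ is~$r$. Let $\sigma=p^r+\cdots$ be the symbol of the part of this weight, and choose in it a nonzero coefficient $A^{ij}$ with $i\geqslant1$. A change $\tilde x=\tilde x(t,x)$, followed by division by the leading coefficient, multiplies $A^{ij}$ by $\tilde x_x^{\,j-r}$. So we can set $A^{ij}=\pm1$.

Consider the commutator of a term of $L$ with~$Q$. The terms in which $Q$ is not differentiated keep their weight. By the Leibniz rule, the terms containing
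\[
\p_t^k\tau,\quad \p_t^k\p_x^l\xi,\quad \p_t^k\p_x^lf\qquad\text{lose the weight}\qquad w(k-1),\quad wk+l-1,\quad wk+l,
\]
respectively. The coefficient of the chosen monomial in~\eqref{eq:sym} therefore gives $i\tau_t+j\xi_x=r\xi_x$, which is~\eqref{eq:X}.

We write $E\equiv0$ if $E$ is a linear combination of $\tau$, $\tau_t$, $\chi$ with coefficients independent of~$Q$. We write $E\approx0$ if $\tau_{tt}$ and $\chi_t$ are also allowed. Both relations survive differentiation in~$x$. We claim that $\xi_{tt}\approx0$. This follows if $\xi_t\equiv0$.

If $w<2$, the terms of weight $r-w+1$ give $\xi_tp\sigma_q\equiv0$, so $\xi_t\equiv0$.

If $w>2$, the terms of weight $r-1$ give $f_x\sigma_p\equiv0$. Hence $\p_x^lf\equiv0$ for all $l\geqslant1$, and the terms of weight $r-w+1$ again give $\xi_t\equiv0$.

If $w=2$, the terms of weight $r-1$ give $\xi_tp\sigma_q+f_x\sigma_p\equiv0$. In particular, $A^{1,r-2}\xi_t+rf_x\equiv0$. If $A^{1,r-2}=0$, then $f_x\equiv0$ and $\xi_t\equiv0$. Otherwise $f_x\approx0$, and the terms of weight $r-2$ give $f_t\sigma_q\approx0$. The condition $f_{xt}=f_{tx}$ then yields $\xi_{tt}\approx0$.

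As in~\cite{bp}, we evaluate $\xi_{tt}=w^{-1}\tau_{ttt}x+\chi_{tt}\approx0$ at two values of~$x$. This gives a linear system of ordinary differential equations solved for $\tau_{ttt}$ and $\chi_{tt}$, and both bounds follow.
\end{proof}

Suppose now that $L$ has at least two characteristic directions. Choose two of them and take coordinates $t$, $x$ that are constant along them. For $\F=\mathbb R$, we choose either two real directions or two complex conjugate ones. In the latter \emph{conjugate case}, $x=\bar t$, and we complexify~$\g$. The next proof follows the idea of Laplace invariants~\cite{ovs}.

\begin{lemma}\label{lem:two}
If $L$ has at least two characteristic directions, then one of the following holds.

{\rm(a)} $L$ is equivalent to a product $M(t,\p_t)N(x,\p_x)$ of operators of positive orders, with $N=\bar M$ in the conjugate case. For every such product, $\g_L=\g_M+\g_N$.

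{\rm(b)} $\dim\h\leqslant3$, and each nonzero field in $\h$ that vanishes at a point has invertible linearization there.
\end{lemma}

\begin{proof}
We have $\tau=\tau(t)$ and $\xi=\xi(x)$, and the principal symbol is divisible by $qp$. Normalize one of its coefficients to $A^{ab}=1$, where $a+b=r$ and $a,b\geqslant1$. Call a nonzero function $I$ a \emph{semi-invariant of weight $(m,n)$} if
\begin{equation}\label{eq:semi}
XI+(m\tau_t+n\xi_x)I=0\quad\text{for all }X\in\h.
\end{equation}

Suppose that a semi-invariant with $mn\ne0$ exists. Equation~\eqref{eq:semi} and its first derivatives express $\xi_x$, $\tau_{tt}$ and $\xi_{xx}$ linearly through $\tau$, $\xi$, $\tau_t$. So $X$ is determined by the values of these three functions at a point. If $X\ne0$ vanishes there, then $J$ is a nonzero multiple of $\mathop{\rm diag}(n,-m)$. This is~(b). From now on we assume that there is no such semi-invariant.

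Order the monomials $\p_t^i\p_x^j$ componentwise. The commutator $[A\p_t^i\p_x^j,Q]$ contains only monomials $\leqslant(i,j)$, and its coefficient at $(i,j)$ is $(i\tau_t+j\xi_x)A-XA$. Hence $\lambda=a\tau_t+b\xi_x$. Moreover, if an operator $R$ satisfies $[R,Q]=\lambda R$ for all $Q\in\g$, then its coefficient at any maximal monomial $(i,j)$ is a semi-invariant of weight $(a-i,b-j)$. For a monomial of $L$, the inequality $i>a$ implies $j<b$, and $j>b$ implies $i<a$. Therefore all monomials of $L$ are $\leqslant(a,b)$.

Write $A^{a-1,b}=a\alpha$ and $A^{a,b-1}=b\beta$. The corresponding coefficients of~\eqref{eq:sym} give
\[
f_t+\tfrac12(a-1)\tau_{tt}=X\alpha+\tau_t\alpha,\qquad f_x+\tfrac12(b-1)\xi_{xx}=X\beta+\xi_x\beta.
\]
Cross-differentiation shows that $\alpha_x-\beta_t$ satisfies~\eqref{eq:semi} with weight $(1,1)$, so it vanishes. Conjugating $L$ by a function, we set $\alpha=\beta=0$. In the conjugate case, $a=b$ and $\beta=\bar\alpha$, so this function can be taken real. Now $f_{tx}=0$, and $Q=Q^1(t,\p_t)+Q^2(x,\p_x)$.

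Let $M=\sum_iA^{ib}\p_t^i$ and $N=\sum_jA^{aj}\p_x^j$. The terms of~\eqref{eq:sym} with $\p_x^b$ give
\begin{equation}\label{eq:M}
[M,Q^1]-\xi M_x=a\tau_tM.
\end{equation}
Suppose that $M_x$ is nonzero, of order $i<a$. Differentiating~\eqref{eq:M} in $x$ shows that its leading coefficient is a semi-invariant of weight $(a-i,1)$, a contradiction. So $M_x=0$ and $[M,Q^1]=a\tau_tM$. Likewise, $N_t=0$ and $[N,Q^2]=b\xi_xN$. Thus $R=L-MN$ satisfies $[R,Q]=\lambda R$, and all its monomials have $i<a$ and $j<b$. Hence $R=0$.

Finally, any product can be brought to the form with $\alpha=\beta=0$. Equation~\eqref{eq:M} and its analogue for $N$ then give $\g_L\subset\g_M+\g_N$. The converse inclusion is clear.
\end{proof}

\section{Group classification}\label{sec:class}

We need two families of operators. The first is associated with the heat equation:
\[
H=\p_t-\p_x^2,\qquad G=2t\p_x+x,\qquad D(\tau)=\tau\p_t+\tfrac12\tau_tx\p_x+\tfrac18\tau_{tt}x^2+\tfrac14\tau_t,
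\]
where $\tau_{ttt}=0$. The operator $H$ commutes with $\mathfrak n=\langle1,\p_x,G\rangle$. The operators $D(\tau)$ form a copy of $\mathfrak{sl}_2$ that normalizes~$\mathfrak n$, and $[H,D(\tau)]=\tau_tH$. It follows that $D(\tau)$ commutes with $\tau H$ and with $x^2H$.

The second family depends on constants $\kappa$ and~$\mu$. With $\rho=1+\kappa tx$, put
\begin{gather*}
S=t\p_t-x\p_x,\qquad Q_1^\mu=\p_t+\kappa x^2\p_x-\mu x,\qquad Q_2^\mu=\p_x+\kappa t^2\p_t+\mu t,\\
\nabla_\mu=\rho\p_t+\mu x,\qquad R_e=\nabla_{\mu+(e-1)\kappa}\cdots\nabla_{\mu+\kappa}\nabla_\mu,\quad R_0=1,\qquad
\Lambda=\rho^2\p_t\p_x-\mu\rho S-\mu^2tx.
\end{gather*}
Direct computation gives
\begin{gather}
[S,Q_1^\mu]=-Q_1^\mu,\qquad [S,Q_2^\mu]=Q_2^\mu,\qquad [Q_1^\mu,Q_2^\mu]=2\kappa S+2\mu,\label{eq:comm}\\
\nabla_\mu Q_i^\mu=Q_i^{\mu+\kappa}\nabla_\mu,\qquad [\nabla_\mu,S]=\nabla_\mu.\label{eq:inter}
\end{gather}
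By the substitution $t\leftrightarrow x$, $\mu\to-\mu$, the operator $\rho\p_x-\mu t$ intertwines $Q_i^\mu$ with $Q_i^{\mu-\kappa}$. Since $\Lambda+\mu=(\rho\p_x-(\mu+\kappa)t)\nabla_\mu$, the operator $\Lambda$ commutes with $S$, $Q_1^\mu$ and $Q_2^\mu$.

\begin{table}[!ht]
\begin{center}
\caption{Group classification of the nondegenerate equations of the class~\eqref{eq:class}.}\label{tab}
\medskip
\def\arraystretch{1.3}
\begin{tabular}{|l|l|l|c|}
\hline
no.&\hfil$L$&\hfil$\g_L$ is spanned by $1$ and&$\dim\g_L$\\
\hline
0&$\sum A^{ij}(t,x)\p_t^i\p_x^j$&&1\\
1&$\sum A^{ij}(x)\p_t^i\p_x^j$&$\p_t$&2\\
2a&$\sum c_{ij}\p_t^i\p_x^j$&$\p_t,\ \p_x$&3\\
2b&$\sum c_{ij}(\p_t+x)^i\p_x^j$&$\p_t,\ \p_x+t$&3\\
2c&$\sum c_{ij}(x\p_t)^i(x\p_x)^j$&$\p_t,\ t\p_t+x\p_x$&3\\
3&$\sum_{mi+nj=d}c_{ij}\p_t^i\p_x^j$&$\p_t,\ \p_x,\ mt\p_t+nx\p_x$&4\\
4a&$R_eP(\Lambda)$&$S,\ Q_1^\mu,\ Q_2^\mu$&4\\
4b$^*$&$P(\Lambda)$&$S,\ Q_1^\mu,\ Q_2^\mu$&4\\
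5&$P(x^2H)$&$D(1),\ D(t),\ D(t^2)$&4\\
\hline
6a&$M(t,H)$&$\p_x,\ G$&3\\
6b&$P(\tau H)$&$\p_x,\ G,\ D(\tau)$&4\\
6c&$H^k$&$\p_x,\ G,\ D(1),\ D(t),\ D(t^2)-(k-1)t$&6\\
\hline
7a&$M(t,\p_t)\p_x^b$&$\kk_b(x)$&4 or $\infty$\\
7b&$P(\p_t)\p_x^b$&$\p_t,\ \kk_b(x)$&5 or $\infty$\\
7c&$\p_t^a\p_x^b$&$\kk_a(t),\ \kk_b(x)$&7 or $\infty$\\
7d$^*$&$(\p_t\p_x)^k$&$\kk_k(t),\ \kk_k(x)$&7\\
\hline
\end{tabular}
\end{center}
{\footnotesize
Here $c_{ij}\in\F$, $P$ is a nonconstant polynomial over~$\F$, $M(t,y)=\sum_iM_i(t)y^i$, and $k=r/2$. The starred cases occur only for $\F=\mathbb R$. In them $x=\bar t$, and $\g_L$ consists of the real operators in the complex span. In Case~3, $m$ and $n$ are coprime nonzero integers. In Case~4a, $e\geqslant0$, and either $\kappa=1$, $\mu\in\F$ or $(\kappa,\mu)=(0,1)$. In Case~4b, either $\kappa=\pm1$, $\mu\in{\rm i}\mathbb R$ or $\kappa=0$, $\mu\in\{0,{\rm i}\}$. In Case~6b, $\tau\in\{1,t,t^2+1\}$, where the last value is needed only for $\F=\mathbb R$. In Cases~7a--7c, $b\geqslant1$, and the dimension is infinite exactly when $b=1$. The first factor has order at least three in Cases~7a and~7b, and $a\geqslant b$ in Case~7c.}
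\end{table}

\begin{lemma}\label{lem:heat}
If $\dim\h_0=2$ in Lemma~\ref{lem:one}, then $(L,\g_L)$ reduces to Case~6a, 6b or~6c of Table~\ref{tab}.
\end{lemma}

\begin{proof}
Straighten one of the two symmetries to~$\p_x$. The other has the form $\chi(t)\p_x+f$ with $\chi_t\ne0$. Their commutator $f_x$ is a symmetry, hence a constant~$c$. If the coefficient of $\p_x^r$ is~$1$, both symmetries commute with~$L$. Write $L=\sum_{i\leqslant k}N_i(t,\p_x)\p_t^i$, where $N_k\ne0$ and $k\geqslant1$. If $c=0$, the coefficient of $\p_t^{k-1}$ in $[L,\chi\p_x+f]$ is $kN_k(\chi_t\p_x+f_t)\ne0$, a contradiction.

So $c\ne0$. Rescaling the second symmetry, shifting $x$ by a function of $t$ and changing~$t$, we reduce it to~$G$. Now write $L=\sum_iN_i(t,\p_x)H^i$ with new coefficients $N_i$. Since $[\p_x,G]=1$, the condition $[L,G]=0$ means that the $N_i$ do not involve~$\p_x$. Thus $L=M(t,H)$, and $M$ has degree $k=r/2$. Multiplying and conjugating by functions of~$t$, we set $M_k=1$ and $M_{k-1}=0$.

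For any operator of this form, the proof of Lemma~\ref{lem:one} applies with $w=2$ in the given coordinates. The symmetries with $\tau=0$ therefore form the ideal~$\mathfrak n$. Let $Q\in\g$. The condition $[\p_x,Q]\in\mathfrak n$ gives $\tau_{ttt}=0$. Then $Q-D(\tau)=\chi\p_x+\hat f$ normalizes~$\mathfrak n$. This means that $\hat f_x$ and $2t\hat f_x-\chi$ are constants, so $Q=D(\tau)+\phi(t)$ modulo~$\mathfrak n$.

For such $Q$ we have $[H,Q]=\tau_tH+\phi_t$ and $[t,Q]=-\tau$. These are the commutators of $\p_t$ and $t$ with $\tau\p_t+\phi$, with $\p_t$ replaced by~$H$. Hence $Q\in\g_L$ if and only if $\tau\p_t+\phi$ is a symmetry of $M(t,\p_t)$. The coefficient of $\p_t^{k-1}$ gives $\phi=-\frac12(k-1)\tau_t+{\rm const}$. If $L=H^k$, there are no further conditions, and we obtain Case~6c. Otherwise the nonzero coefficient $M_i$ with the largest $i<k$ satisfies
\begin{equation}\label{eq:Mi}
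\tau(M_i)_t+(k-i)\tau_tM_i=0,
\end{equation}
which determines $\tau$ up to a constant factor.

If no nonzero $\tau$ occurs, we obtain Case~6a. Suppose that one does. The point symmetries of the heat equation preserve $\mathfrak n$ and act on $t$ by all fractional linear maps from ${\rm SL}_2(\F)$. So we may assume that $\tau\in\{1,t,t^2+1\}$. Conjugation by a function of $t$ removes~$\phi$. By (F4), $M(t,\p_t)$ is then a function multiple of a polynomial in $\tau\p_t$. This is Case~6b.
\end{proof}

\begin{lemma}\label{lem:struct}
Let $L$ be nondegenerate with $\dim\h\geqslant2$, and suppose that $(L,\g_L)$ does not reduce to any of Cases 6a--7d. Then $\h$ is transitive and $\dim\h\leqslant3$. If $\dim\h=3$, then one of the following holds for the field spanning the isotropy algebra of a generic point:

{\rm(i)} its linearization is invertible;

{\rm(ii)} it is a nilpotent element of $\h\simeq\mathfrak{sl}_2$, and $L$ has a single characteristic direction.
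\end{lemma}

\begin{proof}
In case (b) of Lemma~\ref{lem:two}, the assertion is immediate. In case (a), apply (F2) to both factors. If one factor is equivalent to a pure power of a derivative, we obtain one of Cases 7a--7d. Otherwise $\h_M$ and $\h_N$ are one-dimensional, and $\h$ is two-dimensional and transitive.

Let there be a single characteristic direction. By Lemma~\ref{lem:heat}, $k_1:=\dim\h_0\leqslant1$. By (F3), $k_2:=\dim\h/\h_0\leqslant3$. If a field~\eqref{eq:X} vanishes at $(t_0,x_0)$, its linearization has the eigenvalues $\tau_t(t_0)$ and $\tau_t(t_0)/w$.

If $k_1=1$, then $k_2\geqslant1$ and $\h$ is transitive. The value $k_2=3$ is impossible. Indeed, $\mathfrak{sl}_2$ would act trivially on $\h_0=\langle\chi\p_x\rangle$, so the first-order equation $w\tau\chi_t=\tau_t\chi$ would have three independent solutions~$\tau$. For $k_2=2$, the isotropy field has $\tau_t(t_0)\ne0$ by (F3), which gives~(i).

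Let $k_1=0$. By (F3), some field has $\tau(t_0)=0$ and $\tau_t(t_0)\ne0$. If $\h$ were intransitive, this field would vanish at the generic point $(t_0,x_0)$ and have invertible linearization there, which is impossible. So $\h$ is transitive. If $k_2=3$, then $\h\simeq\mathfrak{sl}_2$. The linearization of the isotropy field is traceless, because its adjoint action is traceless. Hence $\tau(t_0)=\tau_t(t_0)=0$ for this field, which gives~(ii).
\end{proof}

\begin{theorem}\label{thm:main}
Let $r>2$. Every nondegenerate equation of the class~\eqref{eq:class} is locally point equivalent to an equation $Lu=0$ such that the pair $(L,\g_L)$ belongs to exactly one case of Table~\ref{tab}. Conversely, each operator in the table admits the algebra listed with it, and each case contains operators that admit no wider algebra.
\end{theorem}

\begin{proof}
The commutation relations above and (F2) show that the listed algebras are admitted. If $\dim\h\leqslant1$, then straightening and (F4) give Case~0 or~1. It remains to treat the possibilities left by Lemma~\ref{lem:struct}.

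\medskip\noindent{\bf 2.} $\dim\h=2$. The algebra $\g$ has a basis $1,Q_1,Q_2$ with $[Q_1,Q_2]\in\{0,1,Q_1\}$, and no nonzero element of $\g$ vanishes at a generic point. By (F1), $\g$ reduces to the algebra of Case 2a, 2b or~2c. These algebras commute with the pairs $(\p_t,\p_x)$, $(\p_t+x,\p_x)$ and $(x\p_t,x\p_x)$, respectively. So (F4) gives the form of~$L$.

\medskip
Now let $\dim\h=3$. The operators in $\g$ that vanish at the generic point $z_0$ are the multiples of a single operator~$S$, whose linearization we denote by~$J$. In case (i), the Fitting decomposition for $\ad S$ is $\g=\langle1,S\rangle\oplus\mathfrak m$, and $\ad S$ acts on $\mathfrak m=\langle Q_1,Q_2\rangle$ as $-J$. Hence $[S,[Q_1,Q_2]]=-(\tr J)[Q_1,Q_2]$.

\medskip\noindent{\bf 3.} \emph{Case {\rm(i)} with $\tr J\ne0$.} The number $-\tr J$ is not an eigenvalue of $\ad S$, so $\mathfrak m$ is abelian. By (F1) and (F4), we may assume that $\mathfrak m=\langle\p_t,\p_x\rangle$, that $S$ is a linear vector field, and that $L$ has constant coefficients. Then $L$ is an eigenvector of $\ad S$ in a finite-dimensional $\mathfrak{gl}_2$-module, with an eigenvalue in~$\F$.

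The nilpotent part of $S$ therefore annihilates~$L$. For $\F=\mathbb R$, so does the part of $S$ with imaginary eigenvalues. Both parts are traceless symmetries vanishing at~$z_0$, so they are zero. Thus we can take $S=mt\p_t+nx\p_x$ with $mn\ne0$. The operator $L$ is not a monomial, since $\dim\g=4$. Hence $m/n$ is rational, and we obtain Case~3.

\medskip\noindent{\bf 4.} \emph{Case {\rm(i)} with $\tr J=0$.} Now $[Q_1,Q_2]\in\langle1,S\rangle$. Rescaling $S$ and taking eigenvectors as $Q_1$ and $Q_2$, we obtain the relations~\eqref{eq:comm}. If $\F=\mathbb R$ and $J$ has imaginary eigenvalues, we do this in the complexification, with $\bar S=-S$ and $Q_2=\bar Q_1$. Then $\kappa$ is real and $\mu$ is imaginary. By (F1), $\g$ reduces to $\langle1,S,Q_1^\mu,Q_2^\mu\rangle$ with $z_0=0$, where $x=\bar t$ in the imaginary case.

The principal symbol of $L$ at the origin is an eigenvector of~$S$, hence a multiple of a monomial $q^ap^b$. The substitution $t\leftrightarrow x$, $\mu\to-\mu$ allows us to assume that $e:=a-b\geqslant0$. In the imaginary case the symbol is real, so $e=0$. Rescaling $Q_1$ and $Q_2$ multiplies $(\kappa,\mu)$ by any nonzero constant, or by any positive constant in the imaginary case. This gives the values in the table, or $\kappa=\mu=0$ with nonconjugate coordinates.

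By transitivity, the principal symbol of $L$ is a function multiple of that of $R_e\Lambda^b$. We normalize $L$ so that they coincide. The multipliers $\lambda$ in~\eqref{eq:sym} depend only on the principal symbol. By~\eqref{eq:inter}, they are therefore the same for $L$ and for all the operators $R_e\Lambda^j$.

Let $L'\ne0$ be any operator that satisfies~\eqref{eq:sym} with these multipliers. By transitivity, its principal symbol is determined by its value at the origin. Since $[L',S]=eL'$, this value is $cq^{e+j}p^j$ for some $c$ and~$j$. So $L'-cR_e\Lambda^j$ has lower order and satisfies the same relations. Induction gives $L=R_eP(\Lambda)$. The polynomial $P$ is nonconstant because $L$ is nondegenerate, and it is real if $\F=\mathbb R$. We obtain Case~4a, Case~4b, or Case~3 with $(m,n)=(1,-1)$.

\medskip\noindent{\bf 5.} \emph{Case {\rm(ii)}.} Central extensions of $\mathfrak{sl}_2$ split, so $\g=\mathfrak{sl}_2\oplus\langle1\rangle$. After rescaling, $S$ is a nilpotent element of $\mathfrak{sl}_2$ minus $c/4$, where $c\in\{0,1\}$. All nonzero nilpotent elements are related by automorphisms of $\mathfrak{sl}_2$. Put $E=x\p_x$. By (F1), $\g$ reduces near $(t,x)=(0,1)$ to the span of
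\[
1,\qquad D(1),\qquad D(t),\qquad D_c=t^2\p_t+t\big(E+\tfrac12\big)+\tfrac14cx^2.
\]
The only direction field invariant under this algebra is that of $\p_x$. So we can normalize the principal symbol of $L$ to $(xp)^r$. This symbol is invariant, and hence $L$ commutes with~$\g$.

If $c=0$, write $L=\sum_iN_i(x,\p_x)\p_t^i$. At $t=0$, the commutator $[L,D_0]$ equals $\sum_iiN_i(E+i-\frac12)\p_t^{i-1}$. So $N_i=0$ for $i\geqslant1$, and $L$ is degenerate, a contradiction.

Thus $c=1$ and $D_c=D(t^2)$. Expand $L$ uniquely in the monomials $E^j(x^2H)^i$. They commute with $D(1)$ and $D(t)$, so the coefficients are constant and $L=\sum_iN_i(E)(x^2H)^i$. Then
\[
0=[L,D(t^2)]=\tfrac14x^2\sum_i\big(N_i(E+2)-N_i(E)\big)(x^2H)^i.
\]
Hence all $N_i$ are constants, which is Case~5.

\medskip\noindent\emph{The cases are distinct.} In dimension three, the algebras are abelian (2a), Heisenberg and transitive (2b), Heisenberg and intransitive (6a), and not nilpotent (2c). In dimension four, only Case~7a is intransitive. In Cases~5 and~6b, $J$ is nilpotent, and only the algebra of Case~6b is solvable. In Cases 3, 4a and~4b, $J$ is invertible. Its eigenvalues lie outside $\F$ only in Case~4b, and $\mathfrak m$ is abelian in Case~3 but not in Case~4a. The algebras of Cases~7c and~7d are not isomorphic. For $b=1$, Cases 7a--7c differ in the symmetries of the first factor.

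\medskip\noindent\emph{Each case occurs.} Cases 0--3 are realized by the evolution equations in~\cite[Table~1]{bp}; see Remark~\ref{rem:bp}. Cases 7a--7d occur by Lemma~\ref{lem:two} and~(F2). By the proof of Lemma~\ref{lem:heat}, in particular by~\eqref{eq:Mi}, Cases 6a--6c are realized by $H^k+\exp t$, $H^k+\tau^{-k}$ and~$H^k$.

In Cases 4a, 4b and~5, we vary the constant term of $P$ and show that at most one of its values gives a wider algebra. In Cases~4a and~4b, a wider algebra requires alternative (a) of Lemma~\ref{lem:two}. The objects $\alpha$, $\beta$, $M$, $N$ in its proof then determine~$L$, and they do not depend on the constant term.

In Case~5, a wider algebra requires Case~6c, which has a three-dimensional space of symmetries with $\tau=0$. By the proof of Lemma~\ref{lem:one}, the terms of weight at least $r-2$ in $x^{-r}L$ already confine such symmetries to a space of dimension at most three. These terms do not depend on the constant term. For two exceptional values, the same symmetries would thus commute with both operators $x^{-r}L$, and hence with $x^{-r}$. This is impossible.
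\end{proof}

\begin{corollary}
The algebra $\g_L$ is infinite-dimensional if and only if $L$ is degenerate or equivalent to $M(t,\p_t)\p_x$. Otherwise $\dim\g_L\leqslant7$, and up to equivalence:
\begin{itemize}\itemsep=0ex
\item $\dim\g_L=7$ exactly for $\p_t^a\p_x^b$ with $a,b\geqslant2$ and for powers of the Laplacian;
\item $\dim\g_L=6$ exactly for powers of the heat operator;
\item $\dim\g_L=5$ exactly for $P(\p_t)\p_x^b$ with $b\geqslant2$ and $P(\p_t)$ not equivalent to a power of~$\p_t$.
\end{itemize}
In particular, a finite-dimensional $\g_L$ has dimension at most four if $r=3$.
\end{corollary}

\begin{remark}\label{rem:bp}
An evolution equation has a single characteristic direction and $w=r>2$. This excludes Cases 4a--7d, which have either two characteristic directions or $w=2$, and we recover the bound $\dim\g\leqslant4$ of~\cite{bp}. Cases~1 and~3 of~\cite[Table~1]{bp} fall into our Case~1. Case~4a there falls into our Cases~2a and~2b, Cases~2 and~4b into our Case~2c, and Case~5 into our Case~3. The finer subdivision in~\cite{bp} records the position of the characteristic direction relative to the algebra.
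\end{remark}

\section{Evolution equations in several space variables}\label{sec:multi}

Consider the equations
\begin{equation}\label{eq:multi}
u_t=\mathcal Au+B,\qquad \mathcal A=\sum_{|\alpha|\leqslant r}A^\alpha(t,x)\p_x^\alpha,\qquad x\in\F^n,\quad r>2.
\end{equation}
Let $\sigma(t,x,p)$ be the principal symbol of $\mathcal A$, and let $\g$ be the algebra of $L=\p_t-\mathcal A$. Repeated indices $j$ and $k$ are summed from $1$ to~$n$. We say that $\sigma$ has \emph{nonzero Hessian} if $\det(\sigma_{p_ip_j})$ does not vanish identically. For $n=1$, this is just the condition that the equation has order~$r$. For a form $\sigma(p)$, put
\[
\s=\{C\in\mathfrak{gl}_n\mid C^k_jp_k\sigma_{p_j}=0\}.
\]
Part (ii) of the next lemma is an algebraic analogue of Wang's gap theorem in Finsler geometry~\cite{mt,wan}. Prolongations as in part (i) were studied for cubic forms in~\cite{hwa}.

\begin{lemma}\label{lem:form}
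Let $\sigma(p)$ be a form of degree $r>2$ with nonzero Hessian.

{\rm(i)} If $T^k_{ij}=T^k_{ji}$ and $T^k_{ij}p_k\sigma_{p_j}=0$ for all~$i$, then $T=0$.

{\rm(ii)} $\dim\s\leqslant\frac12n(n-1)$. If $n\geqslant3$ and $\sigma$ is not a constant multiple of a power of a quadratic form, then $\dim\s\leqslant\frac12(n-1)(n-2)+1$.
\end{lemma}

\begin{proof}
We may work over~$\mathbb C$.

(i) We have $T(p)\nabla\sigma=0$ for the symmetric matrix $T(p)=p_kT^k$. Differentiate in $p_k$ and multiply on the left by $(\nabla\sigma)^{\mathsf T}$. This gives $(\nabla\sigma)^{\mathsf T}T^k\nabla\sigma=0$. The image of $\nabla\sigma$ contains an open set, so $T^k=0$.

(ii) Take $p$ such that $\sigma(p)\ne0$ and the form $(\cdot,\cdot)=d^2\sigma(p)$ is nondegenerate. By Euler's identity, $W=\ker d\sigma(p)$ is the orthogonal complement of the nonisotropic vector~$p$. Put $m=\dim W=n-1$. We have $\s p\subset W$. The stabilizer $\s_p$ of $p$ embeds into $\mathfrak{so}(W)$ and annihilates the cubic form $K=d^3\sigma(p)|_W$. The first bound follows.

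Let $m\geqslant2$, and suppose that $\s_p$ has codimension at most $m-2$ in $\mathfrak{so}(W)$. Then for every $v\ne0$ it meets the $(m-1)$-dimensional space $v\wedge W$ nontrivially. That is, $(v,y)\p_{v'}K(y)=(v',y)\p_vK(y)$ for some $v'$ independent of~$v$. Hence $\p_vK(y)=0$ whenever $(v,y)=0$. So $K$ is $\mathfrak{so}(W)$-invariant, and it vanishes because its degree is odd. Consequently, if $K\ne0$ for some such~$p$, then $\dim\s\leqslant m+\frac12m(m-1)-(m-1)$. This is the second bound.

Finally, let $K=0$ for all such~$p$, and put $F=\sigma^{2/r}$ locally. Then $d^3F(p)$ vanishes on~$W$, and $d^3F(p)(p,\cdot,\cdot)=0$ by homogeneity. So $F$ is a quadratic form. It is nondegenerate, hence irreducible for $n\geqslant3$. The equality $\sigma^2=F^r$ now shows that $r$ is even and $\sigma=\pm F^{r/2}$.
\end{proof}

\begin{theorem}\label{thm:multi}
Let $n\geqslant2$, and let the symbol of~\eqref{eq:multi} have nonzero Hessian. Then
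\[
\dim\g\leqslant\tfrac12n(n+1)+3\quad\text{for even }r,\qquad
\dim\g\leqslant\tfrac12n(n-1)+5\quad\text{for odd }r.
\]
These bounds are attained for all $n$ and~$r$, and only by equations equivalent to $u_t=\sigma(\p_x)u$ with a constant form~$\sigma$. For $n\geqslant3$ and even~$r$, the extremal equations are exactly those equivalent to $u_t=\Delta^{r/2}u$, where $\Delta$ is the Laplacian of a nondegenerate quadratic form.
\end{theorem}

\begin{proof}
Write $Q=\tau\p_t+R$ with $R=\xi^k\p_{x_k}+f$. The derivatives $\sigma_{p_j}$ are linearly independent. The terms of~\eqref{eq:sym} that contain $\p_t$ therefore give $\tau=\tau(t)$ and $\lambda=\tau_t$. What remains is
\begin{equation}\label{eq:R}
R_t=[\mathcal A,R]-(\tau\mathcal A)_t,
\end{equation}
whose part of order $r$ is
\begin{equation}\label{eq:top}
\xi^k_{x_j}p_k\sigma_{p_j}=\xi^k\sigma_{x_k}+\tau\sigma_t+\tau_t\sigma.
\end{equation}

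Fix a point $z_0$ at which the Hessian is a nonzero polynomial in~$p$, and let $\s$ be the algebra associated with $\sigma(z_0,\cdot)$. We claim that near $z_0$ all first derivatives of the tuple $v=(\tau,\xi,\xi_x,f)$ are linear in~$v$, with coefficients independent of~$Q$.
\begin{itemize}\itemsep=0ex
\item For $\tau_t$, evaluate~\eqref{eq:top} at a fixed $p$ with $\sigma\ne0$.
\item For $\xi_{xx}$, differentiate~\eqref{eq:top} in $x_i$ and use Lemma~\ref{lem:form}(i).
\item For $f_x$, use the terms of order $r-1\geqslant2$ in~\eqref{eq:R}, which determine $f_{x_j}\sigma_{p_j}$.
\item All $x$-derivatives of $\xi$ and $f$ are now linear in~$v$, so~\eqref{eq:R} gives $\xi_t$, $\xi_{xt}$ and~$f_t$.
\end{itemize}
Thus $Q$ is determined by $v(z_0)$.

Let $\g_0$ be the subalgebra of symmetries with $\tau=\xi=0$ at~$z_0$. For its elements, \eqref{eq:top} gives $\xi_x(z_0)\in\s\oplus\F\,{\rm Id}$. Therefore
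\begin{equation}\label{eq:bound}
\dim\g\leqslant n+3+\dim\s.
\end{equation}
Lemma~\ref{lem:form}(ii) gives both bounds; for $n=2$ they coincide.

For $u_t=\sigma(\p_x)u$, equality holds in~\eqref{eq:bound}, because this equation admits $1$, the translations, the scaling $rt\p_t+x_k\p_{x_k}$ and~$\s$. The forms
\[
(p_1^2+\dots+p_n^2)^{r/2}\qquad\text{and}\qquad p_1(p_2^2+\dots+p_n^2)^{(r-1)/2}
\]
have nonzero Hessian at $p=(1,1,0,\dots,0)$. The first is annihilated by $\mathfrak{so}_n$, and the second by $\mathfrak{so}_{n-1}$ and a scaling. So both bounds are attained.

Conversely, suppose that equality holds in~\eqref{eq:bound}. Then $\g$ is transitive and contains an element $S\in\g_0$ with $\xi_x(z_0)={\rm Id}$ and $\tau_t(z_0)=r$. For $Q\in\g_0$, the tuple $v(z_0)$ of $[S,Q]$ vanishes, so $\ad S$ is zero on~$\g_0$. On $\g/\g_0$, it is diagonalizable with eigenvalues $-r$ and~$-1$. Hence $\g=\g_{-r}\oplus\g_{-1}\oplus\g_0$.

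Since $-2$ and $-r-1$ are not eigenvalues, $\g_{-r}\oplus\g_{-1}$ is abelian. By (F1) and (F4), we may assume that $\g_{-r}=\langle\p_t\rangle$, that $\g_{-1}=\langle\p_{x_1},\dots,\p_{x_n}\rangle$, and that $L$ has constant coefficients. Then $S=rt\p_t+x_k\p_{x_k}+{\rm const}$, with the origin at~$z_0$. The value $\lambda(z_0)=r$ is unchanged by equivalences, so $[L,S]=rL$. Thus $L=c\p_t-\sigma(\p_x)$ for a constant form~$\sigma$. Here $c\ne0$ because $\dim\g<\infty$, and we scale $c$ to~$1$. The last assertion follows from Lemma~\ref{lem:form}(ii) and a further scaling of~$t$.
\end{proof}

For $n=1$ we have $\s=0$, and the same proof gives the bound four of~\cite{bp} together with its equality case. The Hessian condition cannot be weakened to the requirement that $\sigma$ depend on all variables. The example below is modelled on the classical Gordan--Noether forms with vanishing Hessian~\cite{gn}.

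\begin{proposition}\label{pro:counter}
Suppose only that $\sigma_{p_1},\dots,\sigma_{p_n}$ are linearly independent. Then $\dim\g<\infty$, and Theorem~\ref{thm:multi} remains true for $n\leqslant4$. However, for every $r>2$ and $n=m^2+2m$, there is such an equation with $\dim\g\geqslant\binom{2m}{m-1}$. Hence no bound polynomial in $n$ exists.
\end{proposition}

\begin{proof}
The complexification of $\s$ has no element of rank one, since $(\eta^kp_k)(\zeta_j\sigma_{p_j})\ne0$ for nonzero $\eta$ and~$\zeta$. A linear Lie algebra with this property is of finite type, that is, one of its prolongations vanishes~\cite{spe}. Differentiating~\eqref{eq:top} sufficiently often therefore expresses all $x$-derivatives of $\xi$ of some order through $\tau$ and lower derivatives. The preceding proof, with these lower derivatives included in~$v$, gives $\dim\g<\infty$. A form in at most four variables with linearly independent first derivatives has nonzero Hessian~\cite{gn}. This settles the case $n\leqslant4$.

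Take the space variables $x_{ij}$, $y_i$, $z_j$, where $1\leqslant i,j\leqslant m$, and put
\[
\mathcal A=\sum_{j=1}^mV_j\p_{z_j}^{r-2},\qquad V_j=\sum_{i=1}^m\p_{y_i}\p_{x_{ij}}.
\]
The first derivatives of its symbol are nonzero and have no monomials in common, so they are linearly independent.

Consider the $m\times(m+1)$ matrix with rows $(\p_{y_i},x_{i1},\dots,x_{im})$, whose entries commute. Every minor $Q$ that involves the first column is a vector field. If $Q$ does not involve the column $(x_{ij})_i$, then $[V_j,Q]=0$. If it does, then $[V_j,Q]$ is obtained by replacing that column with the first one, so it vanishes as well. Thus $Q\in\g$. Distinct minors have no monomials in common, and their number is $\sum_{l=1}^m\binom ml\binom m{l-1}=\binom{2m}{m-1}$.
\end{proof}

For instance, $m=7$ gives $n=63$ and $\dim\g\geqslant3003$, whereas $\frac12n(n+1)+3=2019$.

\section{Conclusion}\label{sec:concl}

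Theorem~\ref{thm:main} and Proposition~\ref{pro:deg}, together with Lie's results for order two, give the local group classification of analytic scalar linear equations in two independent variables in every order $r\geqslant2$. The proof does not integrate the full system of determining equations. A few leading terms restrict the isotropy algebra, and the isotropy algebra then determines both the symmetries and the form of the operator. As in~\cite{bp}, a single case of the table may contain mutually equivalent equations, and special values of its parameters may lead to a case with a wider algebra.

For more than two independent variables, we have obtained sharp bounds for evolution equations under the Hessian condition, but not a classification. The true growth of the maximal finite dimension without this condition remains open. By Proposition~\ref{pro:counter}, it is at least exponential in $\sqrt n$ along $n=m^2+2m$.

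\end{document}
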